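# Asymptotically exact one- and two-dimensional reductions for Fermi gases in arbitrary lattice potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the ground-state problem for the 3D mean-field equation of a cigar- or disk-shaped Fermi gas to uncoupled 1D or 2D equations. The density is a superposition of their solutions at different chemical potentials, with a weight that does not depend on the longitudinal potential. We prove that the reduction is asymptotically exact in three limits: a slowly varying potential at any confinement, tight confinement, and many occupied transverse levels. In the last two limits the potential is arbitrary, and the constants in the error bounds do not depend on it. Attraction is allowed at densities below the mechanical instability. We also prove that no local reduction with a fixed number of fields is asymptotically exact in the third limit. This covers the Gaussian nonpolynomial Schrödinger equation (NPSE) and the adiabatic equation with the exact transverse profile.

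## 1. Introduction

Fermi gases in anisotropic traps are often described by a nonlinear Schrödinger equation [1]. Díaz, Laroze, Schmidt and Malomed [2] reduced it to 1D and 2D NPSEs by means of a Gaussian of variable width, following work on bosons [3, 4]. They found good numerical agreement with 3D ground states in smooth traps, and then applied the NPSEs to optical lattices (OLs). Later uses of Gaussian reductions include Refs. [5–7].

Derivatives of the width can be retained [8], and the Gaussian can be replaced by the local transverse equilibrium profile, as in the adiabatic equation of Muñoz Mateo and Delgado [9]. Related fermionic equations are given in Ref. [10]. All these models describe the cross section by a few local fields. A complementary approximation treats the OL exactly and the trap in the local-density approximation (LDA) [11, 12], but it fails under tight confinement. The rigorous reductions of Refs. [13–15] rest on linear modes of the confined directions, and the Thomas–Fermi limit for smooth potentials is analyzed in Ref. [16].

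Here we construct a single reduction that has the fixed-width Gaussian model, the longitudinal LDA and the transverse LDA as limits. We bound its deviation from the 3D ground state in each of them. To our knowledge, the reduction and these bounds are new.

Section 2 introduces the model and derives two inequalities valid for any potential. Section 3 gives the reduced equations and the error bounds, and treats slowly varying potentials. Section 4 deals with arbitrary OLs and shows why local reductions cannot reach the same accuracy.

## 2. The model

### 2.1. The mean-field equation

Consider a balanced gas of atoms with mass $m_a$, spin $s$ and scattering length $a_s$. Lengths are measured in a unit $a_c$ and energies in $\hbar^2/(2m_aa_c^2)$. The density is scaled so that $n=u^2=(k_Fa_c)^3$. The stationary 3D equation of Ref. [2] is then

$$
[-\nabla^2+V(x)+U(y)+f(u^2)]u=\mu u,\qquad U=\omega^2|y|^2,\qquad f(n)=n^{2/3}+gn, \tag{1}
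$$

with $g=8sa_s/(3\pi a_c)$. The confined coordinate is $y\in\mathbb R^d$, where $d=1$ for the disk and $d=2$ for the cigar. The coordinate $x$ ranges over a $(3-d)$-dimensional periodic box of any size. The potential $V\ge0$ is any bounded measurable function, and may combine a trap, lattices and disorder.

### 2.2. The ground state

For $g<0$ the energy is unbounded below, so the ground state must be sought among mechanically stable densities. We fix $\bar n$ such that

$$
\gamma=\tfrac32|g|\bar n^{1/3}<1,
$$

and consider chemical potentials below $\bar\mu=f(\bar n)$, assuming $\bar\mu>d\omega$. For $s=1/2$, the condition reads $k_F|a_s|<\pi/2$. **The constants $C$ and $c$ below depend only on $\gamma$.**

For $n>\bar n$ we replace $f$ by $n^{2/3}(1+g\bar n^{1/3})$. Then $f$ is increasing, and

$$
\tfrac13n^{2/3}\le f(n)\le\tfrac53n^{2/3},\qquad |f(n)-n^{2/3}|\le|g|n. \tag{2}
$$

The uniform gas at chemical potential $a$ has density $h(a)=f^{-1}(a)$ and pressure $p(a)=\int_0^ah$. Both are set to zero for $a\le0$. On $[0,\bar\mu]$, $h(a)/a^{3/2}$ is an analytic function of $g\sqrt a$, equal to 1 at the origin. Moreover, $c\sqrt a\le h'\le C\sqrt a$ and $|h''|\le C/\sqrt a$.

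For a potential $W\ge0$ and chemical potential $m$, the ground state minimizes

$$
\Omega_m[v]=\int\left[|\nabla v|^2+(W-m)v^2+F(v^2)\right],\qquad F(n)=\int_0^nf .
$$

This functional is strictly convex in $v^2$, with the following standard consequences [17, 18].

- The nonnegative minimizer is unique. It vanishes for $m\le\lambda$, where $\lambda$ is the lowest eigenvalue of $-\nabla^2+W$.
- For $m>\lambda$ it is the only positive finite-energy solution of the Euler–Lagrange equation.
- It lies above every nonnegative finite-energy subsolution. In particular, it increases with $m-W$.

Truncating the density at $h(m)$ lowers $\Omega_m$. Hence the minimizer has $n\le h(m)<\bar n$ and solves the unmodified equation.

We call $-\min\Omega_m$ the pressure. Its derivative in $m$ is the atom number. Three problems will be used:

| Problem | Potential | Ground state | Pressure | Atom number |
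|---|---|---|---|---|
| 3D | $V+U$ | $u(x,y)$ | $P_{\rm 3D}$ | $P_{\rm 3D}'$ |
| longitudinal | $V$ | $w_m(x)$, with $n_m=w_m^2$ | $P$ | $N$ |
| transverse | $U$ | $u_\perp(y)$ | $P_\perp$ | $N_\perp$ |

The aim is to compute $P_{\rm 3D}$ and the column density $\rho(x)=\int u^2dy$.

### 2.3. The response to the chemical potential

Let $c_0=3/4$ for $g\le0$, and $c_0=3(1+\gamma)/4$ for $g>0$.

**Lemma 1.** *For every $V$ and $\lambda<m<\bar\mu$,*

$$
I(m)\equiv\int(\partial_mw_m)^2\le c_0N''(m),\qquad \|\partial_m^2n_m\|_1\le CN''(m). \tag{3}
$$

*Also, $N$ and $N'=\|\partial_mn_m\|_1$ tend to zero as $m\downarrow\lambda$. The same statements hold for the transverse problem.*

*Proof.* Put $K=2nf'(n)>0$. The linearized operator is positive, so $w_m$ is smooth in $m$ by the implicit function theorem. For the transverse problem, smoothness and the decay needed to integrate by parts are shown in the Appendix.

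Let a dot denote $\partial_m$, and define

$$
\theta=\dot w/w,\qquad \mathcal L=-n^{-1}\nabla\cdot n\nabla+K .
$$

The operator $\mathcal L$ is symmetric with the weight $n$. Differentiating $-\nabla^2\ln w-|\nabla\ln w|^2+V+f=m$ once and twice gives

$$
\mathcal L\theta=1,\qquad \mathcal L\dot\theta=2|\nabla\theta|^2-qK\theta^2,\qquad
q=\frac{2nK'}{K}=2-\frac{2}{3(1+\frac32gn^{1/3})}. \tag{4}
$$

By the maximum principle, $\theta>0$. Multiplying the first equation by $n\theta^2$ and integrating, we get

$$
I=J_1+J_2,\qquad J_1=2\int n\theta|\nabla\theta|^2,\qquad J_2=\int nK\theta^3 .
$$

Since $q\le q_*=2-1/(2c_0)$, the symmetry of $\mathcal L$ yields

$$
\int n\dot\theta=\int n\theta\,\mathcal L\dot\theta=J_1-\int qnK\theta^3\ge-q_*I .
$$

Now $\ddot n=2n\dot\theta+4n\theta^2$, so $N''\ge(4-2q_*)I=I/c_0$.

Kato's inequality gives $\mathcal L|\dot\theta|\le2|\nabla\theta|^2+|q|K\theta^2$. Integrating against $n\theta$, we obtain $\int n|\dot\theta|\le CI$, which proves the second bound in (3).

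Finally, $(m-\lambda)N\ge\frac13\int n^{5/3}$ and Hölder's inequality give $N=O((m-\lambda)^{3/2})$ in the box. In the transverse case this follows from (8) below. Convexity then forces $N'(\lambda+)=0$. ∎

For $g=0$ and constant $V$, the first bound in (3) is an equality.

### 2.4. The local-density approximation in some of the directions

Suppose that one group of coordinates is treated exactly, with ground states $w_m$ and pressure $P$. This group may be longitudinal, transverse or empty; in the last case $n_m=h(m)$ and $P=p$. A second group, $\xi=x$ or $y$, carries the corresponding potential $W(\xi)$. Let $u_*$ and $P_*$ be the ground state and pressure of the combined problem, and put

$$
\Pi(\mu)=\int P(\mu-W)\,d\xi .
$$

**Lemma 2.** *Let $W$ be locally Lipschitz, with $\nabla^2W\le\Lambda^2$ in the sense of distributions. Then*

$$
0\le\Pi(\mu)-P_*(\mu)\le c_0\Lambda^2\Pi''(\mu). \tag{5}
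$$

*For $0<\eta<\bar\mu-\mu$,*

$$
\|u_*^2-n_{\mu-W}\|_1\le2\left(c_0\Lambda^2/\eta+\eta\right)\Pi''(\mu+\eta). \tag{6}
$$

*Proof.* At each $\xi$, let $v=u_*(\cdot,\xi)$, $m=\mu-W(\xi)$ and $X(\xi)=\Omega_m[v]+P(m)\ge0$. Then

$$
\Pi-P_*=\int X\,d\xi+\int|\nabla_\xi u_*|^2\ge0 . \tag{7}
$$

The trial function $w_{\mu-W(\xi)}$ and Lemma 1 give

$$
\Pi-P_*\le\int|\nabla W|^2I(\mu-W)\le-c_0\int\nabla W\cdot\nabla\big[N'(\mu-W)\big]\le c_0\Lambda^2\int N'(\mu-W).
$$

To justify the last step, use the compactly supported Lipschitz function $(N'(\mu-W)-\epsilon)_+$ and let $\epsilon\downarrow0$. The trial function is in $H^1$: it is the local $L^2$ limit of $w_{\max(\mu-W,\lambda+\epsilon)}$, whose $\xi$-gradients obey the same bound. This proves (5).

For a measurable set $B$, let $n^\pm$ be the ground-state densities with $m$ replaced by $m\pm\eta1_B$. Using $v$ as a trial function in these two problems gives

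$$
\pm\eta\int_B(v^2-n^\pm)\le X .
$$

We also have $n^+\le n_{m+\eta}$ and $n^-\ge n_{m-\eta}$. Choosing $B=\{v^2>n_{m+\eta}\}$ and then $B=\{v^2<n_{m-\eta}\}$, we find

$$
\|v^2-n_m\|_1\le2X/\eta+N(m+\eta)-N(m-\eta).
$$

Integration over $\xi$ proves (6), because $\Pi''$ is increasing by Lemma 1. ∎

## 3. The one- and two-dimensional reductions

### 3.1. The derivation of the reduced equations

Let $\varphi=(\omega/\pi)^{d/4}e^{-\omega|y|^2/2}$. The Appendix shows that $N_\perp(d\omega+\tau)$ is analytic for $0<\tau\le\bar\mu-d\omega$. Near $\tau=0$,

$$
N_\perp(d\omega+\tau)=A\tau^{3/2}\,\Theta\!\left(\frac\tau\omega,g\sqrt\tau\right),\qquad
A=\Big(\int\varphi^{10/3}\Big)^{-3/2}=\Big(\frac53\Big)^{3d/4}\Big(\frac\pi\omega\Big)^{d/2}. \tag{8}
$$

The function $\Theta$ depends only on $d$, is analytic near the origin, and equals 1 there.

For independent fermions, the column density is a sum over transverse subbands. We seek a nonlinear counterpart of this sum. Its weight $d\nu$ is fixed by requiring the result to be exact for $V=0$:

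$$
N_\perp(\mu)=\int h(\mu-t)\,d\nu(t)\qquad\text{for all }\mu<\bar\mu . \tag{9}
$$

For a general $V$, the reduction consists of the 1D or 2D equations

$$
\left[-\nabla_x^2+V(x)+w_m^{4/3}+gw_m^2\right]w_m=m\,w_m \tag{10}
$$

and the superposition rule

$$
\boxed{\;\rho_{\rm red}(x)=\int w_{\mu-t}^2(x)\,d\nu(t),\qquad P_{\rm red}(\mu)=\int P(\mu-t)\,d\nu(t).\;} \tag{11}
$$

We now solve (9) in the form

$$
d\nu=\left[A\,\delta(\tau)+\kappa(\tau)\right]d\tau,\qquad \tau=t-d\omega\ge0 .
$$

Let $*$ denote convolution on the half-line, and put

$$
j=\tau^{-1/2}*h'',\qquad j_\perp=\tau^{-1/2}*N_\perp''(d\omega+\cdot).
$$

Both are smooth functions of $\sqrt\tau$. They satisfy $j(0)=3\pi/4$, $j_\perp(0)=Aj(0)$ and $|j'|\le C|g|\tau^{-1/2}$. Equation (9) is equivalent to $j_\perp=Aj+j*\kappa$, and hence to

$$
\tfrac{3\pi}4\kappa+j'*\kappa=j_\perp'-Aj' .
$$

This is a Volterra equation of the second kind. Since $g^2\bar\mu<1$, its Neumann series gives a unique solution, together with the general estimate

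$$
\tfrac{3\pi}4Z+j'*Z=b\quad\Longrightarrow\quad|Z|\le C\left(|b|+|g|\,\tau^{-1/2}*|b|\right). \tag{12}
$$

Thus $\kappa$ is integrable; its sign will play no role. When $\tau/\omega+|g|\sqrt\tau$ is small, (8) and (12) give

$$
|\kappa(\tau)|\le CA\left(\omega^{-1}+|g|\tau^{-1/2}\right). \tag{13}
$$

For $g=0$ the cumulative weight is an Abel integral,

$$
\nu(t)=\frac4{3\pi}\int_{d\omega}^t\frac{N_\perp''(t')}{\sqrt{t-t'}}\,dt' .
$$

The weight is computed once, from a radial ordinary differential equation, and serves for every $V$. Likewise, the solutions of (10) serve for every $\omega$.

### 3.2. The accuracy of the reduction

The longitudinal and transverse LDA pressures are, respectively,

$$
P_L(\mu)=\int P_\perp(\mu-V)\,dx,\qquad P_T(\mu)=\int P(\mu-U)\,dy .
$$

**Theorem.** *The following bounds hold for both the disk and the cigar.*

**(A) Slowly varying potential.** *If $V$ is Lipschitz, $\nabla^2V\le\Lambda^2$ and $\mu+\Lambda<\bar\mu$, then*

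$$
|P_{\rm 3D}-P_{\rm red}|\le C'\Lambda^2P_L''(\mu),\qquad \|\rho-\rho_{\rm red}\|_1\le C'\Lambda P_L''(\mu+\Lambda).
$$

*Here $C'$ depends on $g$, $\omega$ and $\bar\mu$, but not on $V$ or the box.*

**(B) Tight confinement, any potential.** *Let $\mu<\bar\mu$, $\varepsilon_F=\max_xn_{\mu-d\omega}^{2/3}$ and $\delta=\varepsilon_F/\omega+|g|\sqrt{\varepsilon_F}$. If $\delta\le c$, then*

$$
|\rho(x)-\rho_{\rm red}(x)|\le C\delta\,\rho(x)\ \text{ at every }x,\qquad |P_{\rm 3D}-P_{\rm red}|\le C\delta P_{\rm 3D}.
$$

**(C) Many transverse levels, any potential.** *If $\mu+\omega<\bar\mu$, then*

$$
|P_{\rm 3D}-P_{\rm red}|\le C\omega^2P_T''(\mu),\qquad \|\rho-\rho_{\rm red}\|_1\le C\omega P_T''(\mu+\omega).
$$

At fixed $V$ and $\mu>\lambda$, $P_T$ is proportional to $\omega^{-d}$. The relative errors in (C) are therefore $O(\omega^2)$ for the pressure and $O(\omega)$ for the density, for any depth and period of the lattice.

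At a fixed atom number, the $L^1$ density bounds lose at most a factor of 2. Indeed, let the reduced state at $\mu$ and the 3D state at $\mu'<\bar\mu$ have equal atom numbers. Since $\rho$ is monotone in the chemical potential,

$$
\|\rho_{\mu'}-\rho_\mu\|_1=\Big|\int(\rho_{\rm red}-\rho_\mu)\Big|\le\|\rho_{\rm red}-\rho_\mu\|_1 .
$$

### 3.3. The gas in a slowly varying potential

To prove (A), apply Lemma 2 with $W=V$ and $\eta=\Lambda$, treating $y$ exactly. (If $\Lambda=0$, let $\eta\downarrow0$.) This bounds $P_{\rm 3D}-P_L$ and $\rho-N_\perp(\mu-V)$ as required.

Next apply it with no coordinate treated exactly:

$$
\Big|P(m)-\int p(m-V)\Big|\le C\Lambda^2\int h'(m-V),\qquad
\|n_m-h(m-V)\|_1\le C\Lambda\int h'(m+\Lambda-V).
$$

Set $m=\mu-t$ and integrate against $d\nu(t)$. By (9), the differences on the left become $P_{\rm red}-P_L$ and $\rho_{\rm red}-N_\perp(\mu-V)$.

It remains to check that $h'*|d\nu|\le C'N_\perp'$. At $d\omega+\tau$ the left side is $O(\sqrt\tau)$, since $d\nu$ has finite total variation. On the right, $N_\perp'$ is increasing and behaves as $\frac32A\sqrt\tau$ near $\tau=0$. This proves (A).

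## 4. Effects of an arbitrary optical lattice

### 4.1. Tight confinement

Let $m=\mu-d\omega$ and $w=w_m$. We may assume $m>\lambda$, since otherwise both densities vanish. Write (1) as

$$
(H+H_\perp)u+f(u^2)u=0,\qquad H=-\nabla_x^2+V-m,\qquad H_\perp=-\nabla_y^2+U-d\omega .
$$

The operator $H_\perp$ annihilates $\varphi$ and has the gap $2\omega$. For small $\delta$ we have $f(w^2)<\omega$. The maximum principle will be applied through the identity

$$
H(zw)=w\left[-w^{-2}\nabla\cdot(w^2\nabla z)-f(w^2)z\right]. \tag{14}
$$

Norms and scalar products in this subsection refer to $y$ only.

*Step 1: the column density.* Put $\alpha=\sqrt{\rho/A}$ and $\hat u=u/\sqrt\rho$. Kato's inequality gives

$$
H\alpha+Q\alpha\le0,\qquad Q=\langle\hat u,H_\perp\hat u\rangle+\int f(u^2)\hat u^2dy .
$$

If $\langle\hat u,\varphi\rangle^2\le1/2$, then $Q\ge\omega$. Otherwise Hölder's inequality gives $\int\hat u^{10/3}\ge cA^{-2/3}$, so $Q\ge c\alpha^{4/3}$. Hence $Q>f(w^2)$ wherever $\alpha>Cw$. By (14) that set is empty, so $\alpha\le Cw$.

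*Step 2: the 3D amplitude.* Since $f\ge0$, we have $u\le e^{-H/\omega}e^{-H_\perp/\omega}u$. By Mehler's formula, $e^{-H_\perp/\omega}$ maps $L^2$ to $L^\infty$ with norm at most $CA^{-1/2}$. Using $Hw\ge-\omega w$, we obtain

$$
u\le Ce^{-H/\omega}\alpha\le Ce^{-H/\omega}w\le Cw .
$$

*Step 3: the excited modes.* Write $u=u_1+r$, where $u_1=\sqrt A\,v(x)\varphi$ and $\langle r,\varphi\rangle=0$. Put $\beta=\|r\|/\sqrt A$. Kato's inequality and the first two steps give

$$
(H+2\omega)\beta\le A^{-1/2}\|f(u^2)u\|\le C\varepsilon_Fw .
$$

By (14), $\beta\le C\delta w$.

*Step 4: the lowest mode.* Both $u$ and $u_1$ are at most $Cw$. Therefore (2) gives

$$
|f(u^2)u-u_1^{7/3}|\le Cw^{4/3}|r|+C|g|w^2u .
$$

Projecting the equation on $\varphi$ and using the definition of $A$, we get $Hv+v^{7/3}=O(\delta)w^{7/3}$. For $z=v/w\le C$ this becomes

$$
-w^{-2}\nabla\cdot(w^2\nabla z)+w^{4/3}\left[z^{7/3}-z+O(\delta)\right]=0 .
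$$

The function $w(x)\varphi(y)/\varphi(0)$ is a subsolution of (1), so $z\ge(3/5)^{3d/8}$. The maximum principle now gives $|z-1|\le C\delta$. Thus

$$
\rho=A(v^2+\beta^2)=An_m\left[1+O(\delta)\right].
$$

In (11), only $\tau\le m-\lambda\le\max f(w^2)\le\frac53\varepsilon_F$ contributes, and $n_{m-\tau}\le n_m$. By (13), $\rho_{\rm red}=An_m[1+O(\delta)]$ as well. This proves the density bound in (B). The pressure bound follows by integrating over $x$ and $\mu$, since $\delta$ increases with $\mu$.

### 4.2. Many transverse levels

Lemma 2, with $W=U$, $\Lambda^2=2d\omega^2$ and $\eta=\omega$, gives

$$
0\le P_T-P_{\rm 3D}\le2dc_0\,\omega^2P_T''(\mu),\qquad \|\rho-\rho_T\|_1\le(4dc_0+2)\,\omega P_T''(\mu+\omega), \tag{15}
$$

where $\rho_T=\int n_{\mu-U}\,dy$. The quantities $P_T$ and $\rho_T$ have the form (11), with $\nu$ replaced by

$$
\nu_0(t)={\rm vol}\{U<t\}\propto\omega^{-d}t^{d/2}.
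$$

It remains to compare the two weights. Let $N_0=h*d\nu_0$. We first show that

$$
|N_\perp-N_0|\le C\omega^{2-d}t^{(d-1)/2},\qquad |N_\perp'-N_0'|\le C\omega^{1-d}t^{(d-1)/2}\qquad(0<t\le\mu). \tag{16}
$$

Consider the transverse ground state at chemical potential $t$. Put $n=u_\perp^2$, $a=f(n)$, $a_0=(t-U)_+$ and $T=\int|\nabla u_\perp|^2$. Define

$$
D=p(a_0)-p(a)-h(a)(a_0-a)\ge0 .
$$

With no coordinate treated exactly, the excess in (7) is $X=D+(U-t)_+n$. Hence (5) gives

$$
E\equiv T+\int\left[D+(U-t)_+n\right]\le C\omega^2N_0'(t)\le C\omega^{2-d}t^{(d+1)/2}.
$$

The transverse equation and the virial identity give, respectively,

$$
tN_\perp=T+\int(U+a)n,\qquad \int Un=T+\frac d2\int p(a).
$$

With $\Phi(a)=ah(a)+\frac d2p(a)$, these and their counterparts without gradients yield

$$
tN_\perp=2T+\int\Phi(a),\qquad tN_0=\int\Phi(a_0). \tag{17}
$$

We have $|\Phi'|\le Ch$ and $|\Phi''|\le Ch'=Cp''$. Taylor's formula therefore gives

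$$
|\Phi(a_0)-\Phi(a)-\Phi'(a)(a_0-a)|\le CD .
$$

To bound the linear term, multiply $(t-U-a)u_\perp=-\nabla^2u_\perp$ by $\Phi'(a)/u_\perp$ and integrate:

$$
\int\Phi'(a)(t-U-a)=\int\Big(\frac{2\Phi''}{h'}-\frac{\Phi'}h\Big)|\nabla u_\perp|^2=O(T).
$$

Since $a_0=t-U+(U-t)_+$, it follows that $|\int\Phi'(a)(a_0-a)|\le CE$. Then (17) gives $t|N_\perp-N_0|\le CE$, which is the first bound in (16).

For $t\ge d\omega$, convexity places $N_\perp'(t)$ between its backward and forward difference quotients with step $\omega$. The first bound, valid up to $\bar\mu$, and $|N_0''|\le C\omega^{-d}t^{(d-1)/2}$ then give the second bound. For $t<d\omega$ it is immediate, because $N_\perp=0$.

Now put $\zeta_1=1*(\nu-\nu_0)$ and $\zeta_2=1*\zeta_1$. By (9), $h''*\zeta_1=N_\perp-N_0$. Convolving this relation and its derivative with $t^{-1/2}$, we get

$$
\tfrac{3\pi}4\zeta_2+j'*\zeta_2=t^{-1/2}*(N_\perp-N_0),\qquad
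\tfrac{3\pi}4\zeta_1+j'*\zeta_1=t^{-1/2}*(N_\perp'-N_0').
$$

Equations (12) and (16) imply

$$
|\zeta_2|\le C\omega^2\nu_0,\qquad|\zeta_1|\le C\omega\nu_0 . \tag{18}
$$

Finally, integrate (11) by parts. By Lemma 1 there are no threshold terms, so

$$
P_{\rm red}-P_T=N''*\zeta_2,\qquad \rho_{\rm red}-\rho_T=\partial_m^2n_m*\zeta_1 .
$$

By (3), $N''\ge0$ and $\|\partial_m^2n_m\|_1\le CN''$. Since $N''*\nu_0=P_T''$, these two differences are at most $C\omega^2P_T''$ and, in $L^1$, $C\omega P_T''$. Together with (15), this proves (C).

### 4.3. Comparison with local reductions

Call a reduction *local with $M$ fields* if its energy density is the sum of a function of $M$ real scalar fields, a quadratic form in their gradients, and $V\rho$. The density $\rho$ and the coefficients may depend arbitrarily on the fields and on $\omega$. This class contains the Gaussian NPSEs, with or without gradients of the width, and the adiabatic equation. It also contains any real ansatz with finitely many shape parameters or transverse modes.

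We test such models on a weak lattice $V=\epsilon\cos kx_1$, with a constant absorbed in $\mu$. The response $\chi$ is defined by $\partial_\epsilon\rho|_{\epsilon=0}=-\chi(k)\cos kx_1$.

**Proposition.** *Let $\omega\to0$ at fixed $\mu\in(0,\bar\mu)$ and $k>0$. For both the 3D equation and the reduction (11),*

$$
\omega^d\chi(k)\to\chi_0(k)=\int_{\mathbb R^d}\frac{2n_0}{k^2+K(n_0)}\,dY,\qquad n_0=h(\mu-|Y|^2). \tag{19}
$$

*No local reduction with fixed $M$ has this limit on an interval of $k$.*

*Proof.* Linearizing (1) gives $\chi=2\int n\theta\,dy$, where $n=u_\perp^2$ and $(\mathcal L+k^2)\theta=1$. Equivalently,

$$
\chi=2\max_\theta\int n\left[2\theta-(k^2+K)\theta^2-|\nabla\theta|^2\right]dy .
$$

In the variable $Y=\omega y$, the gradient term carries a factor $\omega^2$, and $n\to n_0$ in $L^1$ by (6). Dropping this term bounds the upper limit by $\chi_0$. Smooth trial functions $\theta(Y)$ give the matching lower limit.

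For (11), $\chi=b*d\nu$ with $b(a)=2h/[k^2+K(h)]$. Differentiation under the integral is allowed because $h(m-|\epsilon|)\le n_m\le h(m+|\epsilon|)$. Since $b''$ is integrable, (18) gives $\chi-b*d\nu_0=b''*\zeta_1=O(\omega^{1-d})$. This proves (19).

For a local reduction, linearization about a uniform state gives an $M\times M$ system with entries affine in $k^2$. Thus $\omega^d\chi$ is a ratio of polynomials in $k^2$ of degree at most $M$. Normalize their joint coefficient vector and pass to a convergent subsequence. If (19) held on an interval, $\chi_0$ would be rational in $k^2$.

However, $\chi_0$ is the Stieltjes transform of a nonzero positive measure without atoms, because $K(n_0(Y))$ takes each value on a null subset of $\{n_0>0\}$. Such a transform is not rational. ∎

The discrepancy is explicit for the cigar with $g=0$. With $\sigma=3k^2/(4\mu)$, Eq. (19) gives

$$
\frac\chi\rho\to\frac{15}{4\mu}\left[\frac23-2\sigma+2\sigma^{3/2}\arctan\sigma^{-1/2}\right].
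$$

An NPSE with nonlinear term $\mu_{\rm loc}(\rho)$ has $\chi=2\rho/(k^2+2\rho\mu_{\rm loc}')$. In this limit $\mu_{\rm loc}=r_0\,(5\omega^2\rho/2\pi)^{2/5}$, so at the same linear density

$$
\frac\chi\rho\to\frac{15}{4\mu}\,\frac2{5\sigma+3r_0}.
$$

The adiabatic equation has $r_0=1$. For the NPSE of Ref. [2], minimizing the energy per atom $\frac9{25}(\rho/\pi)^{2/3}\ell^{-4/3}+\omega^2\ell^2$ over the width $\ell$ gives $r_0=\frac75(\frac35)^{3/5}\approx1.030$. The limiting relative errors of $\chi$ are as follows.

| Reduction | $k\to0$ | $k^2=4\mu/9$ |
|---|---|---|
| Gaussian NPSE [2] | $-3.0\%$ | $+4.3\%$ |
| Adiabatic, with the exact profile | $0$ | $27\sqrt3/(14\pi)-1\approx+6.3\%$ |
| Eq. (11) | $0$ | $0$ |

## 5. Conclusions

Equations (9)–(11) approximate the ground state of a cigar- or disk-shaped Fermi gas using only uncoupled low-dimensional equations. Their error vanishes, at proved rates, for slowly varying potentials, for tight confinement, and for many occupied transverse levels. In the last limit the Gaussian and adiabatic equations keep a finite error, which no fixed number of additional local fields can remove.

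The results concern ground states of the mean-field equation (1), and do not address dynamics or the validity of that equation. The constants are explicit in Lemma 2 and Eq. (15), but those in the Theorem have not been evaluated. No accuracy is claimed when none of the three parameters is small, and that region remains to be tested numerically.

## Appendix. The transverse ground state

The scaling $u_\perp(y)=\omega^{3/4}\tilde u(\sqrt\omega\,y)$ sets $\omega=1$ and preserves $\tau/\omega$ and $\hat g=g\sqrt\tau$. Writing $u_\perp=\tau^{3/4}\varphi e^S$ turns the transverse equation into

$$
LS=z,\qquad z=|\nabla S|^2+\tau[1-B(S)],\qquad B(S)=(\varphi e^S)^{4/3}+\hat g(\varphi e^S)^2,
$$

where $L=-\varphi^{-2}\nabla\cdot\varphi^2\nabla$.

Let $\mathcal X$ be the space of functions $S\in C^1[0,\infty)$ of $r=|y|$ with finite norm $|S(0)|+\sup|S'|$. Because $\varphi$ is Gaussian, $S\mapsto z$ is analytic from $\mathcal X$ to the bounded continuous functions. Put $\langle z\rangle=\int z\varphi^2$, and define $G$ by

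$$
(Gz)(0)=0,\qquad (Gz)'(r)=r^{1-d}e^{r^2}\int_r^\infty\left[z(r_1)-\langle z\rangle\right]e^{-r_1^2}r_1^{d-1}dr_1 .
$$

Then $LGz=z-\langle z\rangle$. Moreover, $|(Gz)'|\le C\|z\|_\infty\min(r,1/r)$ and $|(Gz)''|\le C\|z\|_\infty$, so $G$ is compact into $\mathcal X$.

*Near $\tau=0$.* Set $S=S_0+\tau R$, with $S_0$ constant and $R(0)=0$. The equation becomes

$$
R=Gz_1,\qquad\langle z_1\rangle=0,\qquad z_1=\tau|\nabla R|^2+1-B(S_0+\tau R).
$$

At $\tau=\hat g=0$ it has a solution with $e^{2S_0}=A$. The Jacobian in $(S_0,R)$ is triangular and invertible there. The implicit function theorem gives a solution analytic in $(\tau,\hat g)$. For $\tau>0$ the resulting $u_\perp$ is positive, so it is the ground state. This proves (8).

*At $\tau>0$.* By rearrangement and uniqueness, $u_\perp$ is radial and nonincreasing. The Wronskian identity

$$
r^{d-1}u_\perp\varphi\,S'=\int_r^\infty(\tau-f)\,u_\perp\varphi\,r_1^{d-1}dr_1
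$$

then shows that $S\in\mathcal X$. The equation is equivalent to $S=S(0)+\langle z\rangle+Gz$, whose linearization is the identity minus a compact operator.

An element $\theta$ of its kernel satisfies $\mathcal L\theta=0$. Hence $\int n(|\nabla\theta|^2+K\theta^2)=0$, and $\theta=0$. So $S$ is analytic in $\tau$ with values in $\mathcal X$. The endpoint $\bar\mu$ is included by increasing $\bar n$ slightly.

In particular, the functions $\theta$ and $\dot\theta$ of Lemma 1 are Lipschitz, while $n$ has Gaussian decay. This justifies the integrations by parts made there.

## References

1. Y. E. Kim and A. L. Zubarev, Phys. Rev. A **70**, 033612 (2004).
2. P. Díaz, D. Laroze, I. Schmidt and B. A. Malomed, arXiv:1207.1738.
3. A. D. Jackson, G. M. Kavoulakis and C. J. Pethick, Phys. Rev. A **58**, 2417 (1998).
4. L. Salasnich, A. Parola and L. Reatto, Phys. Rev. A **65**, 043614 (2002).
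5. P. Sandin et al., arXiv:1609.04679.
6. P. Díaz, D. Laroze and B. A. Malomed, arXiv:1902.02676.
7. P. Kaur, S. Gautam and S. K. Adhikari, arXiv:2308.05248.
8. A. M. Kamchatnov and V. S. Shchesnovich, arXiv:cond-mat/0404326.
9. A. Muñoz Mateo and V. Delgado, Phys. Rev. A **77**, 013617 (2008); arXiv:0807.2002.
10. S. K. Adhikari and L. Salasnich, arXiv:0811.2758; C. A. G. Buitrago and S. K. Adhikari, arXiv:0909.5380.
11. M. Krämer, C. Menotti, L. Pitaevskii and S. Stringari, Eur. Phys. J. D **27**, 247 (2003).
12. G. Watanabe, G. Orso, F. Dalfovo, L. P. Pitaevskii and S. Stringari, Phys. Rev. A **78**, 063619 (2008).
13. N. Ben Abdallah, F. Méhats, C. Schmeiser and R. M. Weishäupl, SIAM J. Math. Anal. **37**, 189 (2005).
14. A. Aftalion and B. Helffer, arXiv:0810.4003.
15. W. Bao, L. Le Treust and F. Méhats, arXiv:1403.2884.
16. G. D. Karali and C. Sourdis, arXiv:1205.5997.
17. R. Benguria, H. Brezis and E. H. Lieb, Commun. Math. Phys. **79**, 167 (1981).
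18. H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
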